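\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[ruled,algo2e]{algorithm2e}
\usepackage{hyperref}

\newtheorem*{informal}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ora}{\eps_k^{(O)}}
\newcommand{\Score}{\mathrm{Score}}
\newcommand{\hScore}{\widehat{\mathrm{Score}}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{Rounding at the Noise Level:\\ A Short Proof of the Rates for Node-Private Graphon Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borgs, Chayes, Smith and Zadik proved that a node-differentially private algorithm can estimate a sparse graphon at the optimal nonprivate rate, plus two terms that pay for privacy. We give a short, self-contained proof of their theorem, for the same algorithm and with the same dependence on every parameter. The original argument rests on a net that approximates matrices in two norms at once and at all scales. We replace it by rounding each entry at random to a fixed grid, after which only a one-dimensional Gaussian sum is left to bound. The proof gives a finite-sample bound for every value of the privacy parameter. It also shows that in the case of a single block the published statement needs one more term, which we supply.
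\end{abstract}

\section{Introduction}

A statistical model fitted to a social network can be useful to many people, but publishing it may expose the individuals whose relationships were used in the fit. Differential privacy~\cite{DMNS06} limits this exposure, at some price in accuracy. For graphons, the main theorem of Borgs, Chayes, Smith and Zadik~\cite[Theorem 3.1]{BCSZ18} shows that the price is often negligible. This paper gives a simpler proof of that theorem.

\paragraph{Graphons and Their Estimation}
A \emph{graphon} is a bounded, symmetric, measurable function $W:[0,1]^2\to[0,\infty)$; it is \emph{normalized} if $\int W=1$. To sample $G\sim G_n(\rho W)$, draw independent uniform labels $x_1,\dots,x_n\in[0,1]$ and then include each edge $ij$ independently with probability $\rho W(x_i,x_j)$. The labels are hidden, so error is measured up to rearrangement:
\[
\delta_2(U,W)=\inf_\varphi\|U^\varphi-W\|_2,\qquad U^\varphi(x,y)=U(\varphi(x),\varphi(y)),
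\]
the infimum being over measure-preserving bijections of $[0,1]$.

Without privacy, the optimal rates for fitting a model with $k$ blocks were found by Gao, Lu and Zhou~\cite{GLZ15} for dense graphs, and by Klopp, Tsybakov and Verzelen~\cite{KTV17} and Gao, Lu, Ma and Zhou~\cite{GLMZ16} for sparse ones. Donier-Meroz et al.~\cite{DDKCD23} treat bipartite graphs, under a lower bound on the block sizes.

\paragraph{Node-Private Algorithms}
An algorithm is \emph{$\eps$-node-DP} if changing the edges at any one vertex multiplies the probability of any set of outputs by at most $e^\eps$. Borgs, Chayes and Smith~\cite{BCS15} designed such an algorithm for graphon estimation, which we call the BCS algorithm. The theorem of~\cite{BCSZ18} is a sharper analysis of it. Chen et al.~\cite{CDDHLS24} later obtained polynomial running time for fixed $k$, with a larger nonprivate term $k/(\rho n)$. Recent work~\cite{KZ26,MKLZ26} studies the different problem of privately recovering the community labels. The only proof of the theorem that we know of is the original one.

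\subsection{Contributions}

\paragraph{A Short Analysis of the BCS Algorithm}
We reprove the following result.

\begin{informal}[Informal; \cite{BCSZ18}]
For $k\ge2$ and bounded $W$, the output $\hat W$ of the BCS algorithm satisfies
\[
\E\,\delta_2(\hat W,W)^2=O\left(\text{agnostic and sampling errors}+\frac{k-1}{n}+\frac{\log k}{\rho n}+\frac{k^2}{\rho n^2}+\frac{k^2\log n}{n\eps}+\frac1{n^2\rho^2\eps^2}\right).
\]
\end{informal}

The difficulty is to control the correlation of the edge noise with all block matrices simultaneously. A plain union bound over the candidates of the algorithm loses a logarithm in the term $k^2/(\rho n^2)$. To avoid this loss, \cite{BCSZ18} follows~\cite{KTV17}. The correlation is split into three parts, each bounded by Bernstein's inequality and integration of tails. For the hardest part one considers a maximizer on each $\ell_2$ ball, distinguishes cases by its norm, and invokes a net~\cite[Lemma 4.1]{KTV17} that approximates it in both $\ell_2$ and $\ell_\infty$.

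Lemma~\ref{lem:noise} replaces all of this by one exponential moment. The quantity to be maximized is a convex function minus a quadratic. Unbiased rounding of the block matrix cannot decrease the convex part on average, and it costs only its variance in the quadratic part. We may therefore round to a grid as coarse as the noise in a block average. On that grid the union bound factors into $k^2$ Gaussian sums, each less than $4$.

The rest of the proof needs two elementary lemmata on block approximation. Beyond standard inequalities, the only result we quote is the integrality of the transportation polytope.

\paragraph{The Case of One Block}
The theorem is stated in~\cite{BCSZ18} for $k=1$ as well. In that case it is not correct as printed: the algorithm outputs multiples of $1/n$, and the resulting error $1/(\rho n)^2$ is no longer covered by $\log k/(\rho n)$. We prove the bound with this term added and show that it cannot be dropped. The other results of~\cite{BCSZ18}, on lower bounds, Erd\H{o}s--R\'enyi graphs and extensions of private algorithms, are not considered here.

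\paragraph{Origin of the Techniques}
Unbiased rounding is Maurey's empirical method~\cite{Pis81}. Weighted union bounds over a discretized model are classical~\cite{BC91}, and suprema with a negative quadratic offset are a standard tool for least squares~\cite{LRS15}, also used in~\cite{BCSZ18}. What we add is their combination in Lemma~\ref{lem:noise}, which yields the rate of~\cite{KTV17} directly. Lemma~\ref{lem:approx} is close to Pikhurko's comparison of fractional and integral overlays~\cite{Pik10}, and uses the known reduction of co-clustering to clustering rows and columns separately~\cite{ADK08}. Lemma~\ref{lem:sizes}, the estimates on density and degrees, and the outline of the final argument are adapted from~\cite{BCS15,BCSZ18}.

\section{Notation and Preliminaries}

\paragraph{Block Matrices}
For $m\times m$ matrices let $\inner{X}{Y}=m^{-2}\sum_{i,j}X_{ij}Y_{ij}$ and $\|X\|_2^2=\inner XX$. Cutting $[0,1]$ into $m$ equal intervals turns $X$ into a step function $W[X]$ with the same norm. Inside $\delta_2$ we write $X$ for $W[X]$. The distance $\delta_2$ satisfies the triangle inequality, whether or not its arguments are symmetric.

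An \emph{equipartition} is a map $\pi:[n]\to[k]$, with $k\le n$, whose classes have size $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$. Its class proportions $p_a=|\pi^{-1}(a)|/n$ satisfy
\begin{equation}\label{eq:p}
|p_a-1/k|\le 1/n\qquad\text{and}\qquad p_a\ge 1/(2k).
\end{equation}
For $B\in\R^{k\times k}$, the $n\times n$ matrix $B_\pi$ has entries $B_{\pi(i)\pi(j)}$. The letters $\pi$ and $\sigma$ always denote equipartitions.

\paragraph{Agnostic and Sampling Errors}
Let $H_{ij}=W(x_i,x_j)$ for $i\ne j$, and $H_{ii}=0$. The \emph{agnostic error} and the (random) \emph{sampling error} are
\[
\ora=\inf_{B\in\R^{k\times k}}\delta_2(B,W)\qquad\text{and}\qquad \eps_n=\delta_2(H,W).
\]
The sampling error of~\cite{BCSZ18} allows only those rearrangements that permute the vertices, so it is at least as large as ours.\footnote{Putting $W(x_i,x_i)\le\Lambda$ on the diagonal of $H$ would change $\eps_n$ by at most $\Lambda/\sqrt n$. This does not affect any bound below.}

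\section{Private Graphon Estimation}\label{sec:main}

\paragraph{Model}
We observe $G\sim G_n(\rho W)$, where $W$ is normalized, $W\le\Lambda$ and $\rho\Lambda\le1$. In particular $\Lambda\ge1$. Both $W$ and $\rho$ are unknown. We write $A$ for the adjacency matrix of $G$ and $e(G)$ for its number of edges divided by $\binom n2$.

\subsection{The Algorithm}

Algorithm~\ref{alg} applies the exponential mechanism~\cite{MT07} to the least squares score
\[
\Score(B,\pi;A)=\|A\|_2^2-\|A-B_\pi\|_2^2=2\inner{A}{B_\pi}-\|B_\pi\|_2^2 .
\]

\begin{algorithm2e}[h]
\caption{The BCS algorithm~\cite{BCS15}}\label{alg}
\KwIn{a graph $G$ on $[n]$ and parameters $\eps,\lambda,k$.}
Let $\hat\rho=e(G)+\mathrm{Lap}(4/(n\eps))$, and return $\hat W=0$ if $\hat\rho\le0$\;
Let $\mu=\lambda\hat\rho$, $d=\mu n$ and $\Delta=4d\mu/n^2$\;
Let $\B_\mu$ consist of the $k\times k$ matrices with entries in $[0,\mu]\cap\frac1n\mathbb Z$\;
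Let $\hScore(B,\pi;\cdot)$ be a function that equals $\Score(B,\pi;\cdot)$ on graphs of maximum degree at most $d$, and moves by at most $\Delta$ when the edges at one vertex change\;
Draw $\hat B\in\B_\mu$ with probability proportional to $\exp\big(\frac{\eps}{4\Delta}S(B)\big)$, where $S(B)=\max_\pi\hScore(B,\pi;A)$\;
\Return $\hat W=W[\hat B/\hat\rho]$\;
\end{algorithm2e}

The output for $\hat\rho\le0$ is left unspecified in~\cite{BCSZ18}; any graphon bounded by $\lambda$ would do. Our analysis holds for every choice of $\hScore$, and also if $\B_\mu$ is restricted to symmetric matrices.

\paragraph{Privacy}
For completeness we recall the argument of~\cite{KNRS13,BCS15}. One valid $\hScore$ is the maximum of $\Score(B,\pi;X)$ over symmetric $X$ with $0\le X\le A$ entrywise and row sums at most $d$. Indeed, $X=A$ is optimal whenever it is feasible, and erasing one row and column of $X$ costs at most $\Delta$. So, given $\hat\rho$, changing one vertex multiplies both the weight of each $B$ and the total weight by factors in $[e^{-\eps/4},e^{\eps/4}]$. It also moves $e(G)$ by at most $2/n$. Each of the two random steps is thus $(\eps/2)$-node-DP, and the algorithm is $\eps$-node-DP.

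\paragraph{Main Result}
We prove a finite-sample bound that holds for every $\eps$.

\begin{theorem}\label{thm:main}
Let $n\ge3$, $1\le k\le n$, $\eps>0$, $\frac{\log n}{n}\le\rho\le\frac1\Lambda$ and $\lambda\ge8\Lambda$. Then $\E\,\delta_2(\hat W,W)^2$ is at most an absolute constant times
\[
(\ora)^2+\E\eps_n^2+\frac{\Lambda k}{n}
+\lambda\left(\frac{\log k}{\rho n}+\frac{k^2}{\rho n^2}\right)
+\frac{\lambda^2k^2\log(\lambda\rho n)}{n\eps}+\frac{\lambda^2}{n^2\rho^2\eps^2}
+\frac{\lambda^2\Lambda}{n}+\frac1{\rho^2n^2}.
\]
\end{theorem}

The two assumptions on $\eps$ made in~\cite{BCSZ18} serve only to simplify this expression.

\begin{coro}[Theorem 3.1 of~\cite{BCSZ18}, corrected for $k=1$]\label{cor:main}
Suppose that $\frac{6\log n}{n}<\rho\le\frac1\Lambda$, $\lambda\ge8\Lambda$, $\rho n\eps/\log n\to\infty$ and $\eps=O(k^2\log n/\lambda^3)$. If $2\le k\le n$, then $\E\,\delta_2(\hat W,W)^2$ is
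\begin{equation}\label{eq:bcsz}
O\left((\ora)^2+\E\eps_n^2+\lambda\frac{k-1}{n}
+\lambda\left(\frac{\log k}{\rho n}+\frac{k^2}{\rho n^2}\right)
+\frac{\lambda^2k^2\log n}{n\eps}+\frac{\lambda^2}{n^2\rho^2\eps^2}\right).
\end{equation}
If $k=1$, the same holds after adding $O(1/(\rho n)^2)$. This term is redundant when $\eps=O(\lambda)$, but cannot be omitted in general.
\end{coro}

\section{Proofs for Section~\ref{sec:main}}

\paragraph{The Key Lemma}
The first lemma controls the noise uniformly over all block matrices.

\begin{lemma}\label{lem:noise}
Let $r>0$, and let $A$ be the adjacency matrix of a random graph on $[n]$ with independent edges, such that $Q=\E A$ has entries in $[0,r]$. Put
\[
F(B,\pi)=|\inner{B_\pi-Q}{A-Q}|-\tfrac14\|B_\pi-Q\|_2^2,\qquad
Z=\max_{\pi,\;B\in[0,r]^{k\times k}}\max\{F(B,\pi),0\}.
\]
Then $\E Z\le 16r(n\log k+5k^2)/n^2$.
\end{lemma}

\begin{proof}
Let $\theta=n^2/(16r)$ and $h=k\sqrt{32/\theta}$. Let $T$ consist of $r$ and the multiples of $h$ in $[0,r]$.

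\emph{Rounding.} Fix $A$, $\pi$ and $B\in[0,r]^{k\times k}$. Obtain $B'$ by moving each entry of $B$ at random to one of the two points of $T$ that enclose it, preserving its mean. By convexity, the first term of $F$ does not decrease on average. Each entry of $B'$ has variance at most $h^2/4$, so the squared norm increases on average by at most $h^2/4$. Hence
\begin{equation}\label{eq:round}
F(B,\pi)\le\max_{B'\in T^{k\times k}}F(B',\pi)+\frac{h^2}{16},\qquad\text{where }\frac{h^2}{16}=\frac{2k^2}{\theta}.
\end{equation}

\emph{One matrix.} Fix $B$ and $\pi$, and let $D=B_\pi-Q$. Then $\theta\inner{D}{A-Q}=\sum_{i<j}s_{ij}(A_{ij}-Q_{ij})$, where $s_{ij}=\theta(D_{ij}+D_{ji})/n^2\in[-1,1]$. For $|s|\le1$ we have
$\E e^{s(A_{ij}-Q_{ij})}\le e^{Q_{ij}(e^s-1-s)}\le e^{rs^2}$. Moreover,
\[
r\sum_{i<j}s_{ij}^2\le\frac{2r\theta^2}{n^2}\|D\|_2^2=\frac\theta8\|D\|_2^2 .
\]
By independence and $e^{|x|}\le e^x+e^{-x}$, it follows that $\E e^{\theta F(B,\pi)}\le2e^{-\theta\|D\|_2^2/8}$. Let $q_{ab}$ be the average of $Q$ on $\pi^{-1}(a)\times\pi^{-1}(b)$. Jensen's inequality on each block and~\eqref{eq:p} give $\|D\|_2^2\ge\frac1{4k^2}\sum_{a,b}(B_{ab}-q_{ab})^2$. Therefore
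\begin{equation}\label{eq:one}
\E e^{\theta F(B,\pi)}\le2\prod_{a,b}e^{-(B_{ab}-q_{ab})^2/h^2}.
\end{equation}

\emph{Summing.} The sum of a nonnegative unimodal function over $\mathbb Z$ is at most its maximum plus its integral. Counting the point $r$ separately, we get for every real $q$
\[
\sum_{t\in T}e^{-(t-q)^2/h^2}\le2+\int_{\R}e^{-x^2}dx<4 .
\]
So for each of the at most $k^n$ equipartitions, the sum of~\eqref{eq:one} over $B\in T^{k\times k}$ is at most $2\cdot4^{k^2}$. By Jensen's inequality and~\eqref{eq:round},
\[
e^{\theta\E Z}\le\E e^{\theta Z}\le1+e^{2k^2}\cdot k^n\cdot2\cdot4^{k^2}\le k^ne^{5k^2}.\qedhere
\]
\end{proof}

\paragraph{Auxiliary Lemmata}
The algorithm partitions $[n]$, whereas $\delta_2$ partitions $[0,1]$. Two deterministic lemmata translate between these, one in each direction.

\begin{lemma}\label{lem:approx}
For every symmetric $H\in[0,\Lambda]^{n\times n}$ there are an equipartition $\sigma$ and a symmetric $V\in[0,\Lambda]^{k\times k}$ such that $\|V_\sigma-H\|_2\le2\inf_{B\in\R^{k\times k}}\delta_2(B,H)$.
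\end{lemma}

\begin{proof}
Any rearrangement of $W[B]$ has the form $U(x,y)=B_{\psi(x)\psi(y)}$, where each fiber of $\psi:[0,1]\to[k]$ has measure $1/k$. View the $i$th row of $H$ as a step function $H_i$ on $[0,1]$. Let $f_a(y)=B_{a\psi(y)}$, and let $w_{ia}$ be the fraction of $[\frac{i-1}n,\frac in]$ on which $\psi=a$. Then
\[
\|W[H]-U\|_2^2=\frac1n\sum_{i,a}w_{ia}\|H_i-f_a\|_2^2 .
\]
The matrix $w$ lies in the polytope of nonnegative $n\times k$ matrices with row sums $1$ and column sums between $\lfloor n/k\rfloor$ and $\lceil n/k\rceil$. The vertices of this polytope are integral, since incidence matrices of bipartite graphs are totally unimodular~\cite[Chapter 19]{Sch86}. In other words, they are equipartitions. The right-hand side is linear in $w$, so some $\sigma$ satisfies $\frac1n\sum_i\|H_i-f_{\sigma(i)}\|_2^2\le\|W[H]-U\|_2^2$.

Let $P$ be the orthogonal projection of $\R^n$ that averages over each class of $\sigma$. Replacing $f_a$ by the mean of the rows in class $a$ can only reduce the last sum, so $\|H-PH\|_2\le\|W[H]-U\|_2$. Since $H-HP$ is the transpose of $H-PH$,
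\[
\|H-PHP\|_2\le\|H-PH\|_2+\|P(H-HP)\|_2\le2\|W[H]-U\|_2 .
\]
Here $PHP=V_\sigma$, where $V$ is the matrix of block averages of $H$. The best of the finitely many $\sigma$ works for all $U$.
\end{proof}

\begin{lemma}[cf.\ {\cite[Lemma 7]{BCS15}}]\label{lem:sizes}
If $B\in\R^{k\times k}$ has nonnegative entries, then $\delta_2(B,B_\pi)^2\le\frac{10k}{n}\|B_\pi\|_2^2$.
\end{lemma}

\begin{proof}
Rearrange the two step functions so that, for each $a$, their $a$th classes share a set of measure $m_a=\min\{p_a,1/k\}$. The functions agree on products of shared sets. Elsewhere we use $(u-v)^2\le u^2+v^2$, valid for $u,v\ge0$. This gives
\[
\delta_2(B,B_\pi)^2\le\sum_{a,b}B_{ab}^2\left[(k^{-2}-m_am_b)+(p_ap_b-m_am_b)\right].
\]
By~\eqref{eq:p}, $m_a\ge(1-\frac kn)\max\{p_a,1/k\}$. The bracket is thus at most $\frac{2k}n(k^{-2}+p_ap_b)\le\frac{10k}np_ap_b$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}
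We now combine the three lemmata.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: a good event.} Let $\eta=\hat\rho/\rho-1$. Each edge indicator has mean $\rho$ and variance at most $\rho$. Its covariance is at most $\Lambda\rho^2$ with each of the $2(n-2)$ adjacent indicators, and zero with the others. The Laplace noise has variance $32/(n\eps)^2$. As $\rho n\ge1$,
\begin{equation}\label{eq:eta}
\E\eta^2\le\frac{\rho+2(n-2)\Lambda\rho^2}{\rho^2\binom n2}+\frac{32}{n^2\rho^2\eps^2}\le\frac{6\Lambda}{n}+\frac{32}{n^2\rho^2\eps^2}.
\end{equation}
Let $\cE$ be the event that $|\eta|\le\frac12$ and all degrees are at most $\lambda\rho n/2$. Conditioning on the labels shows that $\E e^{\deg(v)}\le e^{(e-1)\Lambda\rho n}\le e^{\lambda\rho n/4}$. So a given degree is too large with probability at most $e^{-\lambda\rho n/4}\le n^{-2}$. Both $\hat W$ and $W$ take values in $[0,\lambda]$, and Chebyshev's inequality yields
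\begin{equation}\label{eq:bad}
\E\big[\delta_2(\hat W,W)^2\mathbf 1_{\cE^c}\big]\le\lambda^2\,\Prob(\cE^c)\le\lambda^2(4\E\eta^2+1/n).
\end{equation}
On $\cE$ we have $\Lambda\rho\le\mu\le2\lambda\rho$, and all degrees are at most $d$, so that $\hScore=\Score$ at $A$.

\smallskip
\emph{Step 2: the price of sampling $\hat B$.} Let $\gamma=\max_{B\in\B_\mu}S(B)-S(\hat B)$, and let $\nu$ be the law of $\hat B$ given $(G,\hat\rho)$. Then $\nu(\hat B)\le e^{-\eps\gamma/(4\Delta)}$, and the entropy of $\nu$ is at most $\log|\B_\mu|\le k^2\log(1+\mu n)$. Hence, on $\cE$,
\begin{equation}\label{eq:gamma}
\E[\gamma\mid G,\hat\rho]\le\frac{4\Delta}{\eps}\sum_B\nu(B)\log\frac1{\nu(B)}=O\left(\frac{\lambda^2\rho^2k^2\log(\lambda\rho n)}{n\eps}\right).
\end{equation}

\smallskip
\emph{Step 3: estimating the edge probabilities.} Apply Lemma~\ref{lem:noise} conditionally on the labels, with $Q=\rho H$ and $r=2\lambda\rho$. The resulting $Z\ge0$ does not depend on $\hat\rho$. Take $V$ and $\sigma$ from Lemma~\ref{lem:approx}, and obtain $B^*$ by rounding the entries of $\rho V$ down to multiples of $1/n$. By the triangle inequality,
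\[
\|B^*_\sigma-Q\|_2\le2\rho(\ora+\eps_n)+1/n .
\]
Suppose that $\cE$ holds, so that $B^*\in\B_\mu\subseteq[0,r]^{k\times k}$. Up to a summand that does not depend on $(B,\pi)$, the score equals $2\inner{B_\pi-Q}{A-Q}-\|B_\pi-Q\|_2^2$. For $B\in\B_\mu$ this lies between
\[
-\tfrac32\|B_\pi-Q\|_2^2-2Z\qquad\text{and}\qquad-\tfrac12\|B_\pi-Q\|_2^2+2Z .
\]
Let $\hat\pi$ attain the maximum in $S(\hat B)$. Then $\Score(\hat B,\hat\pi;A)\ge\Score(B^*,\sigma;A)-\gamma$, and therefore
\[
\|\hat B_{\hat\pi}-Q\|_2^2\le3\|B^*_\sigma-Q\|_2^2+8Z+2\gamma .
\]
Put $L=\|\hat B_{\hat\pi}/\rho-H\|_2$. Since $\cE$ is determined by $(G,\hat\rho)$, Lemma~\ref{lem:noise} and~\eqref{eq:gamma} give
\begin{equation}\label{eq:L}
\E[L^2\mathbf 1_\cE]=O\left((\ora)^2+\E\eps_n^2+\frac1{\rho^2n^2}+\lambda\frac{n\log k+k^2}{\rho n^2}+\frac{\lambda^2k^2\log(\lambda\rho n)}{n\eps}\right).
\end{equation}

\smallskip
\emph{Step 4: estimating the graphon.} On $\cE$, apply the triangle inequality along the sequence $\hat B/\hat\rho$, $\hat B/\rho$, $\hat B_{\hat\pi}/\rho$, $H$, $W$. Using $\|\hat B/\hat\rho\|_2\le\lambda$ for the first step and Lemma~\ref{lem:sizes} for the second,
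\[
\delta_2(\hat W,W)\le\lambda|\eta|+\sqrt{10k/n}\,\big(\|H\|_2+L\big)+L+\eps_n .
\]
We square, take expectations and add~\eqref{eq:bad}. Since $k\le n$ and $\E\|H\|_2^2\le\int W^2\le\Lambda$,
\[
\E\,\delta_2(\hat W,W)^2=O\left(\lambda^2\E\eta^2+\frac{\lambda^2}n+\frac{\Lambda k}{n}+\E[L^2\mathbf 1_\cE]+\E\eps_n^2\right).
\]
Substituting~\eqref{eq:eta} and~\eqref{eq:L} proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By assumption $\lambda^3=O(k^2\log n/\eps)$, so $\lambda^2\Lambda/n=O(k^2\log n/(n\eps))$. Since $\log n/\eps=O(\rho n)$, we also have $\lambda^3=O(n^3)$, and hence $\log(\lambda\rho n)=O(\log n)$. Next, $\Lambda k/n\le\lambda(k-1)/n+\lambda^2\Lambda/n$. Thus~\eqref{eq:bcsz} covers every term of Theorem~\ref{thm:main} except possibly $1/(\rho n)^2$. That term is at most $\lambda\log k/(\rho n)$ if $k\ge2$, and is $O(\lambda^2/(n\rho\eps)^2)$ if $\eps=O(\lambda)$.

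To see that it is needed for $k=1$, take $W\equiv1$, $\Lambda=1$, $\lambda=8$, $\eps=\log n$ and $\rho n=\lceil6\log n\rceil+\frac12$. All the assumptions hold, and~\eqref{eq:bcsz} is $O(\log^{-4}n)$, with either definition of the sampling error. By~\eqref{eq:eta}, $n\hat\rho-n\rho\to0$ in probability. But $n\hat B$ is an integer. So with probability tending to one,
\[
\delta_2(\hat W,W)=\frac{|n\hat B-n\hat\rho|}{n\hat\rho}\ge\frac1{4\rho n},
\]
and the mean squared error is $\Omega(1/(\rho n)^2)=\Omega(\log^{-2}n)$.
\end{proof}

\end{document}
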